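\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\finish}{\hfill\rule{1.5mm}{1.5mm}\par\medskip}

\title{Nonlinear approximation by scattered shifts\\ with shared centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear combinations of shifts $\phi(\cdot-\xi)$ of one function are a standard
tool for fitting multivariate data. When $\phi$ is a surface spline, or a
similar fundamental solution of an operator of order $\kappa$, DeVore and Ron
proved that $N$ well-placed shifts approximate $f$ in $L_p(\Rd)$,
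$1\le p<\infty$, with error $O(N^{-s/d})$ if $f\in F^s_{\tau,q}$. Here
$0<s\le\kappa$, $1/\tau=1/p+s/d$ and $q=(1+s/d)^{-1}$. We give a short proof
of this theorem that rests on the nesting of dyadic cubes and on geometric
series. Centers are assigned to cubes, and are shared by all the wavelets in the
expansion of $f$. The proof allows $q=\infty$ when $s<\kappa$, and $q=1$ when
$s=\kappa$. In particular, the estimate holds on the Besov space
$B^s_\tau(L_\tau)$, which answers a question of DeVore and Ron.

\medskip\noindent
{\bf AMS subject classification:} 41A25, 41A46, 41A63, 42C40

\medskip\noindent
{\bf Key Words:} nonlinear approximation, radial basis functions, surface
splines, thresholding, Triebel-Lizorkin spaces
\end{abstract}

\section{Introduction}

Many methods for recovering a function $f$ on $\Rd$ produce an approximant
$\sum_{\xi\in\Xi}a_\xi\phi(\cdot-\xi)$, where $\phi$ is fixed and $\Xi$ is a
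finite set of centers; see \cite{W} for background. If the centers may be chosen
after $f$ is known, they should be concentrated where $f$ is rough. One then
asks how fast the error decays with their number $N$.

For wavelets, the corresponding question was answered by DeVore, Jawerth and
Popov \cite{DJP}. Keeping the $N$ largest terms of the expansion gives the
$L_p$-error $O(N^{-s/d})$ for $f\in B^s_\tau(L_\tau)$, $1/\tau=1/p+s/d$.
Kyriazis and Petrushev \cite{KP} obtained estimates of this type for shifts and
dilates of a smooth, rapidly decaying function by constructing new bases.
Ivanov and Petrushev \cite{IP} obtained them for harmonic functions and shifts
of the Newtonian kernel by constructing frames.

For a class of fundamental solutions that includes the surface splines, the
basic result is due to DeVore and Ron \cite[Theorem 6.2]{DR}. They obtained the
rate $N^{-s/d}$ on the Triebel-Lizorkin space $F^s_{\tau,q}$ with
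$q=(1+s/d)^{-1}$. In their proof each wavelet is approximated separately, with a
budget of its own. The budgets come from a cost function built on ordered
partial sums of the wavelet coefficients. The errors are then added by means of
the Fefferman-Stein inequality and a lemma on series. This method was carried
over to Gaussians by Hangelbroek and Ron \cite{HR}, to quasi-interpolation by
Buhmann and Dai \cite{BD}, and to families of kernels by Hamm and Ledford
\cite{HL}. DeVore and Ron asked whether $q$ can be raised to $\tau$, as for
wavelets, and expected that it cannot when $p>1$.

The purpose of this paper is to give a simpler proof of their theorem. We
discard the small wavelet coefficients and approximate the remaining sum as a
whole. Let $G$ be the function whose $L_\tau$-norm defines the smoothness of $f$,
normalized so that $\int G^\tau$ is a fixed multiple of $N$. We give the same
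number of centers to every dyadic cube $Q$ on which $G^\tau\ge1/|Q|$. One
integration counts these cubes, and the error is estimated pointwise. No cost
function and no maximal inequality is needed. Since a center now serves many
wavelets, the restriction on $q$ disappears below the saturation order, and
$q=\tau$ turns out to be admissible in all cases.

Several ingredients are borrowed. From \cite{DR} we take the replacement of
$\phi(x-t)$ by a kernel in an integral representation. The splitting
$f=f^++f^-$ and the geometric series for $Tf^+$ are modeled on the treatment of
prescribed centers in \cite[\S5]{DR}; that problem is not considered here.
Adaptive dyadic subdivision goes back to Birman and Solomyak \cite{BS}, and the
choice of a partition by means of a maximal function appears in \cite{De}. Our
summation lemma is Hedberg's device \cite{He}, and its use for sums of
normalized bumps parallels a lemma of Temlyakov \cite{Te}.

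The assumptions on $\phi$ are listed in \S\ref{setting}, and the wavelet notation
in \S\ref{wavelets}. The theorem is stated and proved in \S\ref{nonlinear}.

\section{The setting}\label{setting}

Let $\cD_j$ be the set of half-open dyadic cubes $2^{-j}(k+[0,1)^d)$,
$k\in\Z^d$, and let $\cD:=\bigcup_{j\in\Z}\cD_j$. A cube $Q$ has side length
$\ell(Q)$ and volume $|Q|$. We make two assumptions on the locally integrable
function $\phi$. The first is an integral representation.

\medskip\noindent
{\bf B1:} {\it There is a homogeneous differential operator
$T=\sum_{|\alpha|=\kappa}a_\alpha D^\alpha$ of order $\kappa\ge1$, with bounded
continuous (for example, constant) coefficients, such that every compactly
supported $g\in C^\kappa(\Rd)$ satisfies
$$g(x)=\int_{\Rd}Tg(t)\,\phi(x-t)\,dt,\qquad x\in\Rd.$$}

\noindent
The second says that the shifts centered in a cube can be imitated by a fixed
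number of shifts.

\medskip\noindent
{\bf B2:} {\it There are $\nu>d$, $C_0>0$ and an integer $N_0\ge1$ with the
following property. For each $Q\in\cD$ there are a set $\Xi_Q$ of at most $N_0$
points and a kernel
$$K_Q(x,t)=\sum_{\xi\in\Xi_Q}A_Q(t,\xi)\,\phi(x-\xi),\qquad
A_Q(\cdot,\xi)\in L_\infty(Q),$$
such that, for $t\in Q$ and $x\in\Rd$,
$$|\phi(x-t)-K_Q(x,t)|\le C_0\,\ell(Q)^{\kappa-d}\,b_Q(x),\qquad
b_Q(x):=\Bigl(1+\frac{\dist(x,Q)}{\ell(Q)}\Bigr)^{-\nu}.$$}

Both are part of the hypotheses of \cite[Theorem 6.2]{DR}. Indeed, {\bf B1} is
assumption {\bf A2} there. Assumption {\bf A5} there provides, for every
$N\ge N_0$, a kernel with $N$ centers and error at most
$Ch^{\kappa-d}(1+|x-t|/h)^{-\nu}$, where $h=\ell(Q)N^{-1/d}$ and $t$ ranges over
a cube containing $Q$. Its single case $N=N_0$ gives {\bf B2}. The examples
verified in \cite{DR} are the truncated powers $t_+^{\kappa-1}$ on $\R$ and the
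surface splines, for which $T=\Delta^m$ and $\kappa=2m>d$.

Since $\nu>d$, the functions $b_Q$ satisfy
\begin{equation}\label{bumps}
\int_{\Rd}b_Q\le C|Q|,\qquad \sum_{Q\in\cD_j}b_Q(x)\le C,\qquad
j\in\Z,\ x\in\Rd.
\end{equation}
Here and below, $C$ may depend on $d,p,s$, on the data in {\bf B1-2} and on the
wavelet system, but on nothing else.

\section{Wavelet decompositions}\label{wavelets}

Wavelets enter through the definition of the smoothness spaces, for which we
follow \cite[\S4]{DR}. Fix a tensor product Daubechies system
$(\psi_v)_{v\in\cV}$ that is sufficiently smooth, and at least $C^\kappa$; see
\cite{Da,Me}. Each index $v$ consists of a cube $I_v=2^{-j}(k+[0,1)^d)$ and one
of $2^d-1$ types. We write $\ell(v):=\ell(I_v)$ and $|v|:=|I_v|$. For a fixed
integer $A_0\ge1$, the wavelet $\psi_v$ and its derivatives of order at most
$\kappa$ vanish outside
$$\bar I_v:=2^{-j}(k+[0,A_0)^d).$$
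Thus $\bar I_v$ is a union of dyadic cubes of side $\ell(v)$, and each point lies
in $\bar I_v$ for at most $C$ indices $v$ of any one level. Let $\chi_v$ be the
indicator function of $\bar I_v$. We normalize the wavelets in $L_\infty$, so
that
\begin{equation}\label{size}
|\psi_v|\le C\chi_v,\qquad |T\psi_v|\le C\ell(v)^{-\kappa}\chi_v .
\end{equation}

The wavelet series of $f\in L_p(\Rd)$, $1\le p<\infty$, is $\sum_v f_v\psi_v$,
with $f_v:=\langle f,\psi_v\rangle/\|\psi_v\|_{L_2}^2$. Whenever it converges in
$L_p$, its sum is $f$.\footnote{This is standard, also for $p=1$. The difference
$u\in L_p$ has no nonzero wavelet coefficient, so its multiresolution projections
$P_ju$ do not depend on $j$. They tend to $u$ in $L_p$ as $j\to\infty$, while
$\|P_ju\|_{L_\infty}\le C2^{jd/p}\|u\|_{L_p}\to0$ as $j\to-\infty$.}
For $s>0$, $0<\tau<\infty$ and $0<q\le\infty$, put
$$M_{s,q}f(x):=\bigl\|\bigl(\ell(v)^{-s}|f_v|\chi_v(x)\bigr)_{v\in\cV}
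\bigr\|_{\ell_q},\qquad |f|_{F^s_{\tau,q}}:=\|M_{s,q}f\|_{L_\tau}.$$
The quasi-norm of the Triebel-Lizorkin space $F^s_{\tau,q}$ is
$\|f\|_{L_\tau}+|f|_{F^s_{\tau,q}}$. Only the second term will appear in our
estimates. Note that it decreases as $q$ increases.

\section{Nonlinear approximation}\label{nonlinear}

Let $\Sigma_N$ consist of the linear combinations of at most $N$ shifts of
$\phi$, and for $f\in L_p(\Rd)$ let
$$\sigma_N(f)_p:=\inf_{S\in\Sigma_N}\|f-S\|_{L_p(\Rd)}.$$
We can now state our result.

\begin{theorem}\label{main}
Assume {\bf B1-2}. Let $1\le p<\infty$, $0<s\le\kappa$ and
$\tau:=(1/p+s/d)^{-1}$. Suppose that $0<q\le\infty$ if $s<\kappa$, and that
$0<q\le1$ if $s=\kappa$. Then every $f\in L_p(\Rd)$ with
$|f|_{F^s_{\tau,q}}<\infty$ satisfies
$$\sigma_N(f)_p\le CN^{-s/d}\,|f|_{F^s_{\tau,q}},\qquad N\ge1.$$
\end{theorem}

The choice $q=(1+s/d)^{-1}$ is allowed for all $0<s\le\kappa$, and gives
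\cite[Theorem 6.2]{DR}. Both parts of the error will be summed with the same
inequality.

\begin{lemma}\label{sum}
If $\theta>1/p$, then for all $w\ge0$,
$$\sum_{j\in\Z}2^{jd/p}\min(1,2^{-jd}w)^\theta\le C(d,p,\theta)\,w^{1/p}.$$
\end{lemma}

\noindent{\bf Proof of the lemma:}
The terms with $2^{jd}\le w$ equal $2^{jd/p}$, and the others equal
$w^\theta2^{-jd(\theta-1/p)}$. Each group is a geometric series whose largest
term is at most $w^{1/p}$.\finish

\noindent{\bf Proof of the theorem:}
Let $G:=M_{s,\infty}f$ if $s<\kappa$, and $G:=M_{s,1}f$ if $s=\kappa$. Then
$\|G\|_{L_\tau}\le|f|_{F^s_{\tau,q}}$. For all $v\in\cV$, $y\in\Rd$ and $h>0$ we
have
\begin{align}
|f_v|\chi_v(y)&\le \ell(v)^sG(y),\label{G1}\\
\sum_{\ell(v)\ge h}\ell(v)^{-\kappa}|f_v|\chi_v(y)&\le Ch^{s-\kappa}G(y).
\label{G2}
\end{align}
For $s<\kappa$, (\ref{G2}) follows from (\ref{G1}) by summing a geometric series
over the levels. For $s=\kappa$, it holds by the definition of $G$.

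We may assume $f\ne0$ and, after multiplying $f$ by a constant, that
$$\int_{\Rd}G^\tau=\frac{N}{2N_0}.$$
Since $N^{1/p}=N^{-s/d}N^{1/\tau}$, it then suffices to find $S\in\Sigma_N$ with
$\|f-S\|_{L_p}^p\le CN$.

\medskip\noindent{\it The centers.}
Call $Q\in\cD$ {\it heavy} if $G^\tau\ge1/|Q|$ at every point of $Q$, and let
$\cH$ be the set of heavy cubes. Each point lies in one cube of each level, so
\begin{equation}\label{count}
\#\cH=\int_{\Rd}\sum_{Q\in\cH}\frac{\chi_Q(x)}{|Q|}\,dx
\le\int_{\Rd}\ \sum_{j:\,2^{jd}\le G(x)^\tau}2^{jd}\,dx
\le2\int_{\Rd}G^\tau=\frac N{N_0}.
\end{equation}
Our centers are the points of $\bigcup_{Q\in\cH}\Xi_Q$. There are at most $N$ of
them.

\medskip\noindent{\it The small coefficients.}
Call $v$ {\it large} if $|f_v|\ge|v|^{-1/p}$, and {\it small} otherwise. If $v$
is large, then (\ref{G1}) gives $G^\tau\ge1/|v|$ on $\bar I_v$. Hence
\begin{equation}\label{key}
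\mbox{if $v$ is large, every dyadic cube of side $\ell(v)$ in $\bar I_v$ is heavy.}
\end{equation}
In particular, the sum $f^+:=\sum_{v\ \rm large}f_v\psi_v$ is finite. If $v$ is
small, then (\ref{G1}) gives
$|f_v|\chi_v\le|v|^{-1/p}\min(1,|v|G^\tau)^{1/\tau}\chi_v$. By (\ref{size}) and
the lemma with $\theta=1/\tau$,
\begin{equation}\label{small}
\sum_{v\ \rm small}|f_v\psi_v|
\le C\sum_{j\in\Z}2^{jd/p}\min(1,2^{-jd}G^\tau)^{1/\tau}\le CG^{\tau/p}.
\end{equation}
The right side is in $L_p$. So the wavelet series of $f$ converges in $L_p$, and
\begin{equation}\label{first}
\|f-f^+\|_{L_p}^p\le C\int_{\Rd}G^\tau\le CN.
\end{equation}

\noindent{\it The large coefficients.}
For $Q\in\cH$, let $\Omega_Q$ be the set of points for which $Q$ is the smallest
heavy cube containing them. These sets partition the union of the heavy cubes,
and $Tf^+$ vanishes outside that union by (\ref{key}). We claim that
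\begin{equation}\label{claim}
|Tf^+(t)|\le C\ell(Q)^{-\kappa}|Q|^{-1/p},\qquad t\in\Omega_Q.
\end{equation}
Indeed, the child of $Q$ that contains $t$ is not heavy, so there is $y\in Q$
with $G(y)^\tau<2^d/|Q|$. Suppose that $v$ is large and $t\in\bar I_v$. The dyadic
cube of side $\ell(v)$ that contains $t$ lies in $\bar I_v$. It is heavy by
(\ref{key}), and therefore contains $Q$. Thus $\ell(v)\ge\ell(Q)$ and
$y\in\bar I_v$. Now (\ref{size}) and (\ref{G2}) give
$$|Tf^+(t)|\le C\sum_{\ell(v)\ge\ell(Q)}\ell(v)^{-\kappa}|f_v|\chi_v(y)
\le C\ell(Q)^{s-\kappa}|Q|^{-1/\tau},$$
which is (\ref{claim}).

\medskip\noindent{\it The approximant.}
Define
$$S(x):=\sum_{Q\in\cH}\int_{\Omega_Q}Tf^+(t)\,K_Q(x,t)\,dt.$$
Then $S\in\Sigma_N$. By {\bf B1}, $f^+(x)$ is given by the same formula with
$\phi(x-t)$ in place of $K_Q(x,t)$. So {\bf B2}, (\ref{claim}) and
$|\Omega_Q|\le\ell(Q)^d$ yield
$$|f^+-S|\le C\sum_{Q\in\cH}|Q|^{-1/p}b_Q=C\sum_{j\in\Z}2^{jd/p}B_j,\qquad
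B_j:=\sum_{Q\in\cH\cap\cD_j}b_Q.$$
Put $W:=\sum_j2^{jd}B_j$. By (\ref{bumps}), we have $\int W\le C\,\#\cH$ and
$B_j\le C\min(1,2^{-jd}W)$. It follows that $|f^+-S|\le CW^{1/p}$: for $p=1$ by
the definition of $W$, and for $p>1$ by the lemma with $\theta=1$. Hence, by
(\ref{count}),
$$\|f^+-S\|_{L_p}^p\le C\int_{\Rd}W\le CN.$$
Together with (\ref{first}), this proves the theorem.\finish

\noindent{\bf Remark.}
The estimates used no vanishing moments of the $\psi_v$, only (\ref{size}). They
apply equally to an inhomogeneous expansion, in which scaling functions replace
the coarse levels. So the theorem also holds for the inhomogeneous
Triebel-Lizorkin spaces.

\medskip
We turn to the Besov space $B^s_\tau(L_\tau)=F^s_{\tau,\tau}$.

\begin{cor}\label{besov}
Assume {\bf B1-2}, and let $1\le p<\infty$, $0<s\le\kappa$ and
$\tau:=(1/p+s/d)^{-1}$. Then every $f\in L_p(\Rd)$ with
$|f|_{F^s_{\tau,\tau}}<\infty$ satisfies
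$$\sigma_N(f)_p\le CN^{-s/d}\,|f|_{F^s_{\tau,\tau}},\qquad N\ge1.$$
\end{cor}

\noindent{\bf Proof:}
We need only check that the theorem allows $q=\tau$ when $s=\kappa$. For this it
is enough to show that {\bf B1-2} force $\kappa\ge d$, since then $\tau<1$.

Let $Q:=[0,1)^d$, and fix a test function $u$ with $\|u\|_{L_\infty}=1$. For small
$\varepsilon>0$, choose $N_0+1$ translates $u_i$ of $u(\cdot/\varepsilon)$ with
disjoint supports in $Q$. Some combination $g=\sum_ic_iu_i$ with
$\max_i|c_i|=1$ satisfies the equations
$\int_QTg(t)A_Q(t,\xi)\,dt=0$, $\xi\in\Xi_Q$, because there are at most $N_0$ of
them. Then $g(x)=\int_QTg(t)\,(\phi(x-t)-K_Q(x,t))\,dt$ by {\bf B1}, and {\bf B2}
gives
$$1=\|g\|_{L_\infty}\le C_0\|Tg\|_{L_1}\le C\varepsilon^{d-\kappa}.$$
Letting $\varepsilon\to0$, we obtain $\kappa\ge d$.\finish

Since $(1+s/d)^{-1}\le\tau$, this contains the Besov estimate of
\cite[Corollary 6.4]{DR}. It also answers the question at the end of that paper:
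for $0<s\le\kappa$, the shifts of $\phi$ attain the rate $N^{-s/d}$ under the same
smoothness assumption as the wavelets in \cite{DJP}. We do not claim that the
bound $q\le1$ at $s=\kappa$ is best possible.

\end{document}
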